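# On Synchronization Games on a Budget: Structure and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a synchronization game, two players take turns feeding letters to a finite automaton, and the first player tries to drive all states to a single one. Fominykh, Martyugin and Volkov put prices on the transitions and asked how hard it is to decide whether she can succeed within a given budget. We settle this question. We first show that the optimal cost is a minimum of finitely many maxima of the payments already made, and that it can be computed in exponential time. We then prove that the problem is EXPTIME-complete, already for strongly connected automata with two letters and two prices, and that even an exponentially coarse approximation is EXPTIME-hard. We also determine the complexity, for every alphabet size, when the prices are unary or depend only on the letter.

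**Index Terms.** Synchronizing automata, reset words, weighted automata, games, computational complexity.

## I. Introduction

Synchronizing automata [1], [2], [3] model devices that can be brought to a known state without any measurement. We consider systems of the form

$$q(t+1)=q(t)\cdot\sigma(t),$$

where the state $q(t)$ lies in a finite set $Q$ and the input $\sigma(t)$ lies in a finite alphabet $\Sigma$. A word $w$ is a *reset word* if $|Q\cdot w|=1$. It is convenient to picture one token on each state, with all tokens moving under the same input. A reset word brings them together.

We are interested in the situation where inputs have a price and only every other input is under our control.

**Definition I.1** ([4])**.** A *weighted automaton* $\mathcal A$ is a complete deterministic automaton with a positive integer price $\gamma(q,\sigma)$ on each transition. We write $\gamma(q,w)$ for the total price of the path that starts at $q$ and reads $w$. The *cost* of $w$ is

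$$\gamma(w)=\max_{q\in Q}\gamma(q,w).$$

In the *synchronization game* on $\mathcal A$, Alice and Bob alternately append a letter to an initially empty word, and Alice starts. The play stops as soon as the word is a reset word, and its cost is the cost of that word. An infinite play has cost $+\infty$. The *value* $\operatorname{val}(\mathcal A)$ is the least cost that Alice can guarantee.

The problem SYNCHROGAME ON BUDGET asks, given $\mathcal A$ and an integer $B$, whether $\operatorname{val}(\mathcal A)\le B$. Numbers are written in binary unless stated otherwise.

Fominykh, Martyugin and Volkov [4] introduced the game and the costs, and studied them separately. They showed that the winner of the game without prices can be found in polynomial time. They also proved PSPACE-completeness of two problems: winning within a given number of moves, and synchronizing within a budget when there is no opponent. They left open the complexity of the common generalization above [4, Problem 2].

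Later work has treated the game on special classes of automata [5], games in which Bob plays whole words [6], and a different notion of weighted synchronization [7]. To our knowledge, the best lower bound for SYNCHROGAME ON BUDGET is still the PSPACE-hardness inherited from [4].

Without prices, Alice can ignore most of the position and merge the tokens two at a time. With prices this is no longer optimal, which raises a first question.

**Q1:** *What does Alice have to remember in order to play optimally?*

Theorem III.3 shows that it suffices to keep, for each occupied state, the largest amount paid by a token on that state. The value is a minimum of maxima of shifts of these amounts. This gives an exponential time algorithm, and in Subsection III-B we identify cases where polynomial space is enough.

**Q2:** *Is the combination of prices and an opponent harder than either one alone?*

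It is, unless PSPACE = EXPTIME. Theorem IV.1 shows that the problem is EXPTIME-complete, so it provably has no polynomial time algorithm. Together with Theorems III.5 and IV.8, this gives the following classification for a fixed alphabet.

| Prices | Two letters | Three or more letters |
|---|---|---|
| Unary | PSPACE-complete | PSPACE-complete |
| Binary, depending only on the letter | PSPACE-complete | EXPTIME-complete |
| Binary, arbitrary | EXPTIME-complete | EXPTIME-complete |

Section V concludes the paper.

**Remark I.2.** Duplicating a letter, with its prices, does not change the value. Each lower bound therefore extends to all larger alphabets. With one letter the players have no choice, and the problem is solved in polynomial time by following the unique play for $|Q|$ steps.

## II. Preliminaries

We let $n=|Q|$, and we let $\gamma_{\max}$ be the largest price. A strategy of Alice is *winning* if all plays consistent with it are finite. By König's lemma, these plays then form a finite tree.

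We use the basic fact about reachability games on finite graphs. From each position, either the first player can force a visit to the target without repeating a position, or the second player has a positional strategy that avoids the target forever.

The next lemma is essentially from [4]. We include its short proof.

**Lemma II.1.** *One can decide in polynomial time whether Alice has a winning strategy. If she has one, then $\operatorname{val}(\mathcal A)<n^3\gamma_{\max}$.*

*Proof.* Consider the reachability game played with only two tokens, in which Alice wants to merge them. It has $n(n-1)$ nonterminal positions, each consisting of a pair of states and the player to move.

Suppose that Alice has a winning strategy on $\mathcal A$. It merges any given pair when she moves first. She then also wins from any pair when Bob moves first, since after his move either the pair is merged or it is her turn.

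Conversely, suppose that she wins from all these positions. Then she can merge any two tokens within $n(n-1)$ letters. Doing so at most $n-1$ times ends the play after fewer than $n^3$ letters.

Both claims follow, since the game with two tokens can be solved in polynomial time. ∎

## III. Extracting Optimal Strategies

In this section we summarize the history of a play by a single vector. Our tool is the *observer*, or subset construction [8], with a maximum attached to each occupied state. Carrying maxima along an observer and then minimizing over a finite family of them is the device used in [9] to merge multiple Lyapunov functions into one.

### A. Main Result

**Definition III.1** (Weighted observer)**.** A *payment vector* is a vector $x\in(\mathbb N\cup\{-\infty\})^Q$ whose *support* $\{q:x_q\neq-\infty\}$ is nonempty. We put $\|x\|=\max_q x_q$. A letter $\sigma$ acts on payment vectors by

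$$(x\cdot\sigma)_q=\max\{x_p+\gamma(p,\sigma): p\cdot\sigma=q\},$$

where $\max\emptyset=-\infty$.

**Proposition III.2.** *For every payment vector $x$ and every word $w$,*

$$(x\cdot w)_q=\max\{x_p+\gamma(p,w):p\cdot w=q\}.$$

*In particular, the support of $0\cdot w$ is $Q\cdot w$, and $\|0\cdot w\|=\gamma(w)$.*

*Proof.* The formula holds for the empty word. If it holds for $w$, then

$$(x\cdot w\sigma)_r=\max_{q:\,q\cdot\sigma=r}\ \max_{p:\,p\cdot w=q}\big(x_p+\gamma(p,w)+\gamma(q,\sigma)\big)=\max_{p:\,p\cdot w\sigma=r}\big(x_p+\gamma(p,w\sigma)\big).$$ ∎

We can therefore start the game from any *position* $(x,\tau)$, where $x$ is a payment vector with support $S$ and $\tau$ is the player to move. A play $w$ stops when $|S\cdot w|=1$, and it costs $\|x\cdot w\|$. We write $\operatorname{val}(x,\tau)$ for the value of this game, so that $\operatorname{val}(\mathcal A)=\operatorname{val}(0,\mathrm{Alice})$.

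**Theorem III.3** (Min-max form of the value)**.** *Let $\mathcal A$ be a weighted automaton.*

*a) For each nonempty $S\subseteq Q$ and each player $\tau$, there is a finite set $Y\subset\mathbb N^S$ such that every $x$ with support $S$ satisfies*

$$\operatorname{val}(x,\tau)=\min_{y\in Y}\ \max_{q\in S}\,(x_q+y_q),\tag{1}$$

*where $\min\emptyset=+\infty$. A finite value is attained by a strategy whose plays have fewer than $2n^n$ letters.*

*b) One can decide whether $\operatorname{val}(\mathcal A)\le B$ in time polynomial in $(B+2)^n$ and in the size of $\mathcal A$. If this inequality holds, Alice can stay within the budget by a strategy that depends only on the current payment vector.*

*Proof.* a) Whether a strategy is winning depends only on $S$ and $\tau$. For a winning strategy, let $y_q$ be the maximum of $\gamma(q,w)$ over its plays $w$. Exchanging two maxima shows that its worst cost from $(x,\tau)$ is $\max_{q\in S}(x_q+y_q)$.

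Define the *type* of a node $u$ in the tree of the strategy to be the map $S\to Q$, $q\mapsto q\cdot u$, together with the player to move. Suppose that $u$ and a proper descendant $uv$ have the same type. Replace the subtree at $u$ by the subtree at $uv$.

Since $q\cdot u=q\cdot uv$ for all $q\in S$, the result is again the tree of a winning strategy. Each new play $uw$ comes from an old play $uvw$, and $\gamma(q,uw)\le\gamma(q,uvw)$. Thus the tree gets smaller and no entry of $y$ increases.

It is therefore enough to consider trees in which no branch repeats a type. There are at most $2n^n$ types, so these trees have depth less than $2n^n$, and there are finitely many of them. Let $Y$ be the set of their vectors $y$.

b) There are at most $2(B+2)^n$ positions with $\|x\|\le B$. Every letter increases $\|x\|$, since prices are positive. We can thus label these positions as good or bad in order of decreasing $\|x\|$:

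- Positions with $\|x\|>B$ are bad.
- Among the others, a position whose support is a singleton is good.
- Any remaining position is good if Alice is to move and some successor is good, or if Bob is to move and all successors are good. Otherwise it is bad.

By Proposition III.2 and induction, the good positions are exactly those of value at most $B$. From such a position, Alice only has to keep moving to good positions. ∎

**Example III.4.** Let $Q=\{p,q\}$, and let the letters $0$ and $1$ both send every state to $p$. Let the prices at $p$ and $q$ be $1$ and $4$ for the letter $0$, and $4$ and $1$ for the letter $1$. When both states are occupied, (1) reads

$$\operatorname{val}(x,\mathrm{Alice})=\min\big\{\max(x_p+1,x_q+4),\ \max(x_p+4,x_q+1)\big\}.$$

The best letter depends on which token has paid more. The set of occupied states alone does not determine it.

### B. Comparison with the game without prices

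Without prices, Alice can always win in polynomially many moves when she can win at all. We now give two settings in which enough of this property survives to keep the problem in PSPACE.

**Theorem III.5.** SYNCHROGAME ON BUDGET *is PSPACE-complete in each of the following cases.*

*a) The budget or the prices are written in unary, and the alphabet has at least two letters.*

*b) There are two letters, and $\gamma(q,\sigma)$ depends only on $\sigma$.*

*Proof.* By Lemma II.1, instances with $B\ge n^3\gamma_{\max}$ can be solved in polynomial time. We therefore assume $B<n^3\gamma_{\max}$.

In case a), $B$ is then polynomially bounded. A play within the budget has at most $B$ letters, so a depth-first evaluation of the game tree uses polynomial space.

In case b), let the letters be $a$ and $b$, with prices $\alpha\le\beta$. All tokens pay the same amount. A position is thus described by the occupied set $S$, the player $\tau$ to move, and the remaining budget $\rho$. Write $\bar\tau$ for the other player. The procedure $\mathrm{Win}(S,\tau,\rho)$ repeats the following steps.

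1. If $\rho<0$, return false. Otherwise, if $|S|=1$, return true.
2. Call $\mathrm{Win}(S\cdot b,\bar\tau,\rho-\beta)$. If $\tau$ is Alice and the answer is true, return true. If $\tau$ is Bob and the answer is false, return false.
3. Replace $(S,\tau,\rho)$ by $(S\cdot a,\bar\tau,\rho-\alpha)$.

Step 3 is reached only when the letter $b$ loses for the player to move. The outcome is then decided by the letter $a$, so the procedure is correct. Each recursive call lowers $\rho$ by $\beta$, and $B<n^3\beta$. The recursion depth is thus at most $n^3+1$, and each level uses polynomial space.

For hardness we recall the argument of [4], which builds on Eppstein's automaton [10]. Consider a quantified formula $\exists v_1\forall v_2\exists v_3\cdots$ with $k$ variables and clauses $C_1,\dots,C_m$. Deciding its truth is PSPACE-complete [11].

Take the alphabet $\{0,1\}$, an absorbing state $z$, and states $(i,j)$ for $1\le i\le m$ and $1\le j\le k+1$. For $j\le k$, the letter $\sigma$ sends $(i,j)$ to $z$ if setting $v_j=\sigma$ satisfies $C_i$, and to $(i,j+1)$ otherwise. Both letters send $(i,k+1)$ to $z$. All prices are $1$.

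A word of length $k$ is a reset word exactly when it satisfies all clauses, and every extension of a reset word is a reset word. Hence the value is at most $k$ exactly when the formula is true. These instances belong to both cases. ∎

## IV. Lower Bounds

We now show that the exponential running time of Theorem III.3 cannot be made polynomial. A high price can play the role of a forbidden transition, as in the reduction of [4] from careful synchronization [12].

Two difficulties remain. Bob may play any letter, so no transition that he can trigger may be expensive. Moreover, tokens start on all states, including states that are meant to be visited only on Bob's turn, and they too must stay within the budget.

Our main result is the following theorem, which we prove in Subsection IV-A.

**Theorem IV.1.** SYNCHROGAME ON BUDGET *is EXPTIME-complete. It remains EXPTIME-hard for strongly connected automata with two letters and prices in a set $\{1,W\}$, on which Alice can force a reset word of length at most $11$.*

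*Moreover, for every $\varepsilon>0$, approximating the value of such automata within a factor $2^{N^{1-\varepsilon}}$ is EXPTIME-hard, where $N$ is the length of the input.*

### A. From alternating machines to prices

We start from an intermediate game.

**Definition IV.2** (Joint acceptance game)**.** We are given $m\ge2$ complete deterministic automata $D_1,\dots,D_m$ over the alphabet $\{0,1\}^2$. The automaton $D_i$ has state set $P_i$, initial state $s_i$, final states $F_i$ and transition function $\delta_i$.

In each *round*, Alice chooses a bit $e$, then Bob chooses a bit $u$, and every $D_i$ reads $(e,u)$. Alice wins if, after some number of rounds, all automata are in final states simultaneously.

Put $R=\prod_i|P_i|$. By the fact recalled in Section II, either Alice can win within $R$ rounds, or Bob has a strategy that prevents this forever and depends only on the current states and on $e$.

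The next lemma is the alternating version of Kozen's cell-by-cell encoding of Turing machines [13].

**Lemma IV.3.** *Deciding whether Alice wins the joint acceptance game is EXPTIME-hard.*

*Proof.* By the theorem of Chandra, Kozen and Stockmeyer [14], every language in EXPTIME is accepted by an alternating Turing machine that works in polynomial space.

Fix such a one-tape machine, with control states $K$ and tape alphabet $\Gamma$. Fix an input, on which the machine stays within the cells $1,\dots,s$. We may assume that branching is binary and that halting states loop.

A step is then described by a function

$$\Delta(p,g,e,u)=(p',g',\mu).$$

Here $p$ is the control state, $g$ is the scanned symbol, and $\mu$ is the move of the head. Existential states ignore the bit $u$, and universal states ignore the bit $e$. The input is accepted exactly when the player who chooses $e$ can force the accepting state against the player who chooses $u$.

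We first allow Alice a larger set of moves,

$$X=K\times\{1,\dots,s\}\times\Gamma\times\{0,1\}.$$

Her move $(p,h,g,e)$ announces the control state, the head position, the scanned symbol and her bit. Bob answers with $u$. We use $s+1$ automata, each with a nonfinal absorbing trap.

- The *control automaton* stores the control state and the head position. It enters its trap if these differ from $(p,h)$, or if the head would leave the tape. Otherwise it updates them according to $\Delta(p,g,e,u)$. Its final states are those that store the accepting state.
- The *automaton of cell $j$* stores the content of that cell. If $h\neq j$, it does nothing. If $h=j$, it enters its trap when its content differs from $g$, and otherwise it stores $g'$. All its states except the trap are final.

As long as the announcements are true, the automata together store the configuration of the machine. The first false announcement traps either the control automaton or the automaton of the scanned cell. Thus Alice wins exactly when the machine accepts.

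To reduce her moves to single bits, fix a surjection $\{0,1\}^\ell\to X$ with $\ell=\lceil\log_2|X|\rceil$, and group the rounds into blocks of length $\ell$. Each automaton stores Alice's bits in a buffer and ignores all of Bob's bits except the last one in the block. At the end of the block it performs the corresponding transition and empties the buffer.

A state is final if its buffer is empty and it was final before. The winner does not change, and each automaton grows by a factor of at most $2|X|$. The whole construction takes polynomial time. ∎

Now fix an instance of the joint acceptance game, and delete from each $D_i$ the states that cannot be reached from $s_i$. For an integer $W\ge1$, we build a weighted automaton $\mathcal A_W$ over $\{0,1\}$.

For each $i$ it has a *component*, consisting of a state $r_i$, the states $(d,j)$ with $d\in P_i$ and $0\le j\le4$, and the states $(d,e,5)$ with $d\in P_i$ and $e\in\{0,1\}$. We call the last coordinate the *phase*. There is also a *chain* of states $z_0,\dots,z_{7+m}$. The transitions are as follows, with the convention $z_{8+m}=z_0$.

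| State | Letter $0$ | Letter $1$ |
|---|---|---|
| $r_i$ | $(s_i,0)$ | $z_0$ |
| $(d,0)$ | $(d,1)$ | $r_i$ |
| $(d,1)$ | $(d,2)$ | $z_0$ |
| $(d,2)$ | $z_0$ | $(d,3)$ |
| $(d,3)$ | $(d,4)$ | $z_0$ |
| $(d,4)$ | $(d,0,5)$ | $(d,1,5)$ |
| $(d,e,5)$ | $(\delta_i(d,e,0),0)$ | $(\delta_i(d,e,1),0)$ |
| $z_j$, $0\le j\le7$ | $z_{j+1}$ | $z_0$ |
| $z_{7+i}$, $1\le i\le m$ | $z_{8+i}$ | $r_i$ |

We call the letter $0$ in phase $2$ a *test*. A test from $(d,2)$ with $d\notin F_i$ has price $W$, and we call it *expensive*. Every other transition has price $1$.

In the intended play, Alice moves in the even phases. She may restart the simulation in phase $0$, and she may test in phase $2$. Bob may give up in phases $1$ and $3$ and at $r_i$. Phases $4$ and $5$ carry out one round of the joint acceptance game.

The automaton has $n=7\sum_i|P_i|+2m+8$ states. It is strongly connected: every state leads to $z_0$, the chain leads to every $r_i$, and $r_i$ leads to its whole component.

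The first step is to clear away the tokens that start in the wrong place. The transitions that let Bob give up are the ones that let Alice do so.

**Lemma IV.4.** *Suppose that Alice's first three letters are $1$. Whatever Bob plays, no token uses an expensive transition during the first six letters. Afterwards, all tokens lie in*

$$T=\{z_0,z_1\}\cup\{(s_i,0):1\le i\le m\}.$$

*Proof.* The six letters form three blocks $1\sigma$, where $\sigma$ is chosen by Bob. One such block acts as follows.

- A token on $r_i$, in phase $1$ or $3$, or on $z_j$ with $j\le7$, moves to $z_0$ and then to $z_0$ or $z_1$.
- A token in phase $0$ of component $i$, or on $z_{7+i}$, moves to $r_i$ and then to $(s_i,0)$ or $z_0$.
- A token in phase $2$ moves to phase $3$ and then to phase $4$ or $z_0$.
- A token in phase $4$ moves to phase $5$ and then to phase $0$.
- A token in phase $5$ moves to phase $0$ and then to phase $1$ or some $r_i$.

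None of these moves is a test. The first two items show that a block maps $T$ into itself. The slowest way into $T$ starts in phase $2$ and passes through phases $4$ and $0$, which takes three blocks. ∎

**Proposition IV.5.** *Alice can force a reset word of length at most $11$ on $\mathcal A_W$. If she wins the joint acceptance game, then $\operatorname{val}(\mathcal A_W)\le6R+11$.*

*Proof.* Alice opens as in Lemma IV.4. She then keeps track of a tuple $(d_1,\dots,d_m)$, initially $(s_1,\dots,s_m)$, and maintains the following invariant at the start of each round:

$$\text{every token is on some }(d_i,0)\text{ or on one of }z_0,\dots,z_3.\tag{2}$$

We describe two kinds of rounds, writing $\sigma_1$, $\sigma_2$ and $u$ for Bob's letters.

In an *ordinary round*, Alice plays $0$, then $1$, then a bit $e$. The word played is $0\,\sigma_1\,1\,\sigma_2\,e\,u$. Tokens on the chain get no further than $z_5$ before Alice's $1$ returns them to $z_0$, and they end the round no further than $z_3$.

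If $\sigma_1$ or $\sigma_2$ equals $1$, that letter sends all tokens to $z_0$, and the play stops. Otherwise a token on $(d_i,0)$ moves to $(\delta_i(d_i,e,u),0)$, and (2) holds for the updated tuple. No test takes place in either case.

In the *closing round*, Alice plays $0$, then $0$, then $1$. The word played is $0\,\sigma_1\,0\,\sigma_2\,1$. Tokens on the chain get no further than $z_7$ during the first four letters. If $\sigma_1=1$, all tokens meet at $z_0$ at once. Otherwise the third letter is a test, which sends the tokens of the components to $z_0$, and the last letter sends all tokens to $z_0$.

Playing the closing round right after the opening gives a reset word of length at most $6+5=11$.

Now suppose that Alice wins the joint acceptance game. She plays ordinary rounds, choosing $e$ by her winning strategy, until $d_i\in F_i$ for all $i$. This takes at most $R$ rounds. She then plays the closing round, in which no test is expensive. The play has at most $6R+11$ letters, and every token pays $1$ per letter. ∎

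**Proposition IV.6.** *If Bob wins the joint acceptance game, then $\operatorname{val}(\mathcal A_W)\ge W$.*

*Proof.* Bob watches only the $m$ tokens that start on $(s_1,0),\dots,(s_m,0)$. He plays $0$ when they are in phase $1$, in phase $3$, or on the states $r_i$. In phase $5$ he follows his winning strategy in the joint acceptance game.

Until Alice tests in phase $2$, these tokens stay in their respective components. They are all in the same phase or all on the states $r_i$, and Alice moves exactly in the even phases. In particular the play does not stop, because $m\ge2$.

The tuple $(d_1,\dots,d_m)$ stored by these tokens follows a play of the joint acceptance game in which Bob uses his winning strategy. A restart only begins a new such play. Hence some $d_i$ is always nonfinal.

If Alice never tests, the play is infinite. If she does, one of the watched tokens pays $W$. ∎

We can now prove the main theorem.

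*Proof of Theorem IV.1.* Membership in EXPTIME follows from Theorem III.3-b), since $(B+2)^n$ is at most exponential in the length of the input.

For hardness, note that $R\le2^{\sum_i|P_i|}$, and hence $6R+11\le 17R\le2^n$. Take $B=2^n$ and $W=2^{n+t}$, where $t=n^k$ for a fixed integer $k\ge1$. The pair $(\mathcal A_W,B)$ can be constructed in polynomial time.

By Propositions IV.5 and IV.6, the value is at most $B$ if Alice wins the joint acceptance game, and at least $2^tB$ otherwise. Lemma IV.3 then gives EXPTIME-hardness, and we have checked all the stated restrictions on $\mathcal A_W$.

Finally, the input has length $N=O(n^{k+1})$. Given $\varepsilon>0$, choose $k$ with $k/(k+1)>1-\varepsilon$. Then $t>2N^{1-\varepsilon}$ for all large $n$, so an approximation within a factor $2^{N^{1-\varepsilon}}$ separates the two cases. ∎

**Example IV.7.** Let $p_1,\dots,p_m$ be the first $m$ primes. Let $D_i$ count the rounds modulo $p_i$, with initial state $0$ and final state $-1$, and take $W>6R+11$.

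The automaton $\mathcal A_W$ has $O(p_1+\dots+p_m)$ states. Alice can end the game within $11$ letters, and she also has a strategy of cost less than $W$. However, suppose that Bob always plays $0$. Then she must wait for $p_1\cdots p_m-1$ rounds before a test is cheap for all the watched tokens. Thus cheap plays can be superpolynomially long even when very short winning plays are available.

### B. Discussion and extensions

The construction above relies on prices that depend on the state. If prices depend only on the letter, Bob can always choose the most expensive letter, and Alice cannot be charged for a mistake made by one particular token. By Theorem III.5, the problem is then in PSPACE for two letters.

A third letter restores the full complexity. We use it as a letter that Alice can afford only once, an idea that also appears in synchronization under regular constraints [15]. Here the restriction is enforced by Bob's reply.

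**Theorem IV.8.** SYNCHROGAME ON BUDGET *is EXPTIME-complete for automata with three letters whose prices depend only on the letter.*

*Proof.* Only hardness remains to be shown. Take an instance of the joint acceptance game, and put

$$W=4R+3,\qquad B=3W-1.$$

The letters $0$ and $1$ have price $1$, and the letter $c$ has price $W$. There is an absorbing state $z$. For each $i$, $d\in P_i$ and $e\in\{0,1\}$, there are the following further states.

| State | Owner | Letter $0$ | Letter $1$ | Letter $c$ |
|---|---|---|---|---|
| $r_i$ | Bob | $(s_i,0)$ | $(s_i,0)$ | $z$ |
| $(d,0)$ | Alice | $z$ if $d\in F_i$, else $t_i'$ | $(d,1)$ | $r_i$ |
| $(d,1)$ | Bob | $(d,2)$ | $(d,2)$ | $z$ |
| $(d,2)$ | Alice | $(d,0,3)$ | $(d,1,3)$ | $r_i$ |
| $(d,e,3)$ | Bob | $(\delta_i(d,e,0),0)$ | $(\delta_i(d,e,1),0)$ | $z$ |
| $t_i$ | Alice | $t_i'$ | $t_i'$ | $r_i$ |
| $t_i'$ | Bob | $t_i$ | $t_i$ | $z$ |

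Ownership is only a label. Every transition from one of these states either changes the owner or enters $z$. Since $z$ is absorbing, the play stops exactly when all tokens are on $z$. We now call the letter $0$ in phase $0$ a *test*.

Suppose that Alice wins the joint acceptance game. She opens with $c$, which leaves tokens only on $z,r_1,\dots,r_m$. From then on, every token outside $z$ is on a state owned by the player to move. If Bob ever plays $c$, the play therefore stops at once.

Otherwise, Alice plays $1$ in phase $0$ and follows her winning strategy in phase $2$, until all the $d_i$ are final. She then tests, which sends all tokens to $z$. In either case the play contains at most two letters $c$ and at most $4R+2$ other letters. Its cost is at most $2W+4R+2=B$.

Suppose now that Bob wins the joint acceptance game. He watches the tokens that start on $t_1,\dots,t_m$. Until Alice first plays $c$, he plays $0$, and these tokens alternate between $t_i$ and $t_i'$. Her first $c$ moves them to $r_1,\dots,r_m$.

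From then on, Bob follows his winning strategy when they are in phase $3$, and plays $0$ otherwise. If Alice tests in phase $0$, some $d_i$ is nonfinal, so the corresponding token returns to the cycle formed by $t_i$ and $t_i'$. Thus, until Alice plays $c$ again, at least one watched token stays outside $z$, on a state owned by the player to move.

If she never plays $c$ twice, the play is infinite. If she does, her second $c$ moves that token to some $r_i$, so the play has not stopped. Bob then answers with $c$, and the cost is at least $3W>B$.

Hence the value is at most $B$ exactly when Alice wins the joint acceptance game, and Lemma IV.3 concludes the proof. ∎

## V. Conclusions

We have determined the complexity of the synchronization game on a budget, answering Problem 2 of [4]. The value has a finite min-max description and can be computed on a weighted observer (Theorem III.3). The problem is EXPTIME-complete, and the value is hard to approximate, even for strongly connected automata with two letters and two prices (Theorem IV.1).

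The jump from PSPACE to EXPTIME requires prices written in binary. It also requires either prices that depend on the state or a third letter (Theorems III.5 and IV.8).

Two directions remain for further work. One is the exact order of the length of optimal plays, which lies between the superpolynomial bound of Example IV.7 and the bound $2n^n$ of Theorem III.3. The other is the complexity of the game with prices on restricted classes of automata, such as those studied in [5].
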